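\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SYT}{SYT}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\sbe}{\subseteq}

\begin{document}
\pagestyle{plain}

\title{Two-element semigroups and pattern quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set of patterns $\Pi$, let $Q_n(\Pi)$ be the sum of the fundamental
quasisymmetric functions $F_{\Des\si}$ over the permutations $\si\in\fS_n$
avoiding $\Pi$. Hamaker, Pawlowski, and Sagan found the $\Pi\sbe\fS_3$ for
which $Q_n(\Pi)$ is always symmetric, and showed that it is then Schur
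nonnegative. We give a short proof of their theorem, including all of the Schur
expansions. The main observation is that forbidding one of $132,231$ and one of
$213,312$ defines an associative product on $\{0,1\}$, and the inversions of an
avoiding permutation are found by multiplying its descent indicators. This
replaces the shuffles, symmetries, and structure theorems of the original proof.
Comparing two coefficients in each of the degrees three and four then excludes
every set not on the list.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and write $\fS_n$ for the set of permutations
$\si=\si_1\dots\si_n$ of $[n]$. A permutation $\si$ {\em contains} the pattern
$\pi$ if some subsequence of $\si$ is in the same relative order as $\pi$, and
otherwise it {\em avoids} $\pi$. For example, $21354$ contains $132$ by way of
$354$, but it avoids $321$. The permutations in $\fS_n$ avoiding all members of
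a set $\Pi$ form the set $\fS_n(\Pi)$. The {\em descent set} of $\si$ is
$\Des\si=\{i\mid \si_i>\si_{i+1}\}$.

Each $S\sbe[n-1]$ indexes a {\em fundamental quasisymmetric function}
$$
F_S=\sum_{\substack{i_1\le\dots\le i_n\\ i_j<i_{j+1}\text{ for }j\in S}}
x_{i_1}\cdots x_{i_n},
$$
and the {\em pattern quasisymmetric function} of Hamaker, Pawlowski, and
Sagan~\cite{hps} is
$$
Q_n(\Pi)=\sum_{\si\in\fS_n(\Pi)}F_{\Des\si}.
$$

Our notation for symmetric functions is standard; see~\cite[Chapter 7]{sta}.
A partition $\la\vdash n$ has transpose $\la^t$ and Schur function $s_\la$. Its
standard Young tableaux, drawn with the first row on top, form a set $\SYT(\la)$
of size $f^\la$. The descent set $\Des T$ of such a tableau consists of those
$i$ lying in a higher row than $i+1$. A {\em hook} is a partition $(n-k,1^k)$
with $0\le k<n$. A nonnegative linear combination of Schur functions is called
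{\em Schur nonnegative}. We will quote only the following two textbook results,
which are also background in~\cite{hps}.

\begin{thm}[{\cite{ges}, \cite[Theorem 7.19.7]{sta}}]
\label{ges}
Every partition $\la$ satisfies
$s_\la=\sum_{T\in\SYT(\la)}F_{\Des T}$.\hfill\qed
\end{thm}

\begin{thm}[{\cite{sch}, \cite[Sections 7.11 and 7.23]{sta}}]
\label{rs}
The Robinson--Schensted map $\si\mapsto(P,T)$ is a bijection from $\fS_n$ to the
pairs of standard Young tableaux having a common shape $\la\vdash n$. It
satisfies $\Des\si=\Des T$, and the longest increasing and decreasing
subsequences of $\si$ have lengths $\la_1$ and $\la^t_1$, respectively.\hfill\qed
\end{thm}

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\Pi & Q_n(\Pi)\text{ for }n\ge3\\
\hline
\emptyset & \sum_{\la} f^\la s_\la\\
\{123\} & \sum_{\la_1<3} f^\la s_\la\\
\{321\} & \sum_{\la_1^t<3} f^\la s_\la\\
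\hline
\{132,213\};\ \{132,312\};\ \{213,231\};\ \{231,312\}
  & \sum_{k=0}^{n-1}s_{n-k,1^k}\\
\{123,132,312\};\ \{123,213,231\};\ \{123,231,312\}
  & s_{1^n}+s_{2,1^{n-2}}\\
\{132,213,321\};\ \{132,312,321\};\ \{213,231,321\}
  & s_n+s_{n-1,1}\\
\hline
\{132,213,231,312\} & s_n+s_{1^n}\\
\{123,132,213,231,312\} & s_{1^n}\\
\{132,213,231,312,321\} & s_n
\end{array}
$$
\caption{The sixteen sets of Theorem~\ref{main}, in three blocks. Here
$\la\vdash n$.}
\label{tab}
\end{table}

Our purpose is to reprove the main theorem of~\cite{hps}. Condition (d) is not
part of the original statement, but it comes out of the argument.

\begin{thm}[{\cite[Theorem 1.2]{hps}}]
\label{main}
Let $\Pi\sbe\fS_3$ contain at most one of $123$ and $321$. Then these conditions
are equivalent.
\begin{enumerate}
\item[(a)] For every $n$, the function $Q_n(\Pi)$ is symmetric.
\item[(b)] For every $n$, the function $Q_n(\Pi)$ is Schur nonnegative.
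\item[(c)] The set $\Pi$ appears in Table~\ref{tab}.
\item[(d)] Both $Q_3(\Pi)$ and $Q_4(\Pi)$ are symmetric.
\end{enumerate}
When they hold, $Q_n(\Pi)$ has the expansion shown in the table.
\end{thm}

The work lies in the ten sets of the middle block and in the thirty-two sets
which are not listed. In~\cite{hps}, four of the ten come from a formula for
shuffles, proved by inclusion-exclusion in the Malvenuto--Reutenauer algebra,
together with the Pieri rule. The other six come from two separate structural
descriptions due to Simion and Schmidt~\cite{ss}. Propositions on reversal and
complementation carry the results from one set to another, and the unlisted sets
are left to a computation of examples. Bloom and Sagan~\cite{bs} later obtained
general formulas which specialize to the four pairs. Their study of small
pattern sets was continued by Marmor~\cite{mar} and Le~\cite{le}, and Le's
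classification includes the subsets of $\fS_3$ with at most two elements. We
know of no other proof of the whole theorem.

Here all ten sets are handled by one identity, equation~\eqref{prod} below. The
same identity disposes of the only two unlisted sets that survive in degree
three. We have not seen pattern avoidance read as a semigroup law in this way,
but the other ingredients are known. Encoding a permutation by its inversions is
classical, as is the list of idempotent operations on two elements. The fact
that the avoiders of each of the four pairs are in bijection with descent sets
can be extracted, pair by pair, from~\cite{ss}; see also~\cite{hsz,hps,sun}.
Our treatment of the top block and of hook tableaux is the usual one, as
in~\cite{hps}. The coefficients that we compare were used to detect asymmetry
in~\cite[Section 2]{bs}, an idea developed further in~\cite{le,mar}.

Section~\ref{semi} introduces the four semigroups and proves two lemmas about
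them. Theorem~\ref{main} is deduced in Section~\ref{class}. The last section,
which is not needed for the proof, removes the hypothesis on $123$ and $321$ and
poses a question.

\section{Descent words and semigroups}
\label{semi}

Given $\si\in\fS_n$ and positions $i<j$, put $e_{ij}=1$ if $\si_i>\si_j$ and
$e_{ij}=0$ otherwise. These numbers determine $\si$. The {\em descent word} of
$\si$ is $d=d_1\dots d_{n-1}$ where $d_i=e_{i,i+1}$, so that its ones mark
$\Des\si$. For $i<j<k$, the pattern formed by $\si_i\si_j\si_k$ can be read from
the following array.
\begin{equation}
\label{six}
\begin{array}{c|c|cc|cc|c}
\text{pattern} & 123 & 132 & 231 & 213 & 312 & 321\\
\hline
(e_{ij},e_{jk}) & (0,0) & (0,1) & (0,1) & (1,0) & (1,0) & (1,1)\\
e_{ik} & 0 & 0 & 1 & 0 & 1 & 1
\end{array}
\end{equation}
Call $132$ and $231$ {\em peaks}, and call $213$ and $312$ {\em valleys}.
Throughout this section $\Ga$ is a set consisting of one peak and one valley.

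Deleting the two columns of $\Ga$ from~\eqref{six} leaves exactly one column for
each value of $(e_{ij},e_{jk})$. What remains is therefore the multiplication
table of an operation $*$ on $\{0,1\}$, and $\si$ avoids $\Ga$ if and only if
\begin{equation}
\label{law}
e_{ik}=e_{ij}*e_{jk}\qquad\text{for all }i<j<k.
\end{equation}
The four operations obtained are
$$
\begin{array}{c|cccc}
\Ga & \{213,231\} & \{132,312\} & \{132,213\} & \{231,312\}\\
\hline
x*y & x & y & \max(x,y) & \min(x,y)
\end{array}
$$
Each of them is associative and satisfies $x*x=x$.

\begin{lem}
\label{key}
For $n\ge1$, every binary word $d$ of length $n-1$ is the descent word of
exactly one $\si\in\fS_n(\Ga)$. This permutation is given by
\begin{equation}
\label{prod}
e_{ij}=d_i*d_{i+1}*\dots*d_{j-1}\qquad\text{for all }i<j.
\end{equation}
\end{lem}

\begin{proof}
Equation~\eqref{law} implies~\eqref{prod} by induction on $j-i$, which proves
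uniqueness. For existence, define the $e_{ij}$ by~\eqref{prod}. They
satisfy~\eqref{law} by associativity. For $i<j$, declare $i\prec j$ if
$e_{ij}=0$ and $j\prec i$ if $e_{ij}=1$. A cycle on three positions $i<j<k$
would require $e_{ij}=e_{jk}\ne e_{ik}$, contradicting $x*x=x$. Hence $\prec$ is
a linear order on $[n]$. Taking $\si_i$ to be the rank of $i$ in this order
gives a permutation with the prescribed $e_{ij}$. It has descent word $d$, and
it avoids $\Ga$ by~\eqref{law}.
\end{proof}

For example, with the operations in the order displayed above, the word $1001$
gives the permutations $51243$, $32451$, $52341$, and $21354$. Only the last of
these avoids $321$, as the next lemma predicts.

\begin{lem}
\label{mono}
Let $\si\in\fS_n(\Ga)$ have descent word $d$.
\begin{enumerate}
\item[(a)] If $*$ is not $\min$, then $\si$ contains $321$ exactly when $d$ has
at least two ones. If $*$ is $\min$, then $\si$ contains $321$ exactly when $d$
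has two adjacent ones.
\item[(b)] If $*$ is not $\max$, then $\si$ contains $123$ exactly when $d$ has
at least two zeros. If $*$ is $\max$, then $\si$ contains $123$ exactly when $d$
has two adjacent zeros.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{six} and~\eqref{prod}, $\si$ contains $321$ exactly when $d$ has a
factor (a consecutive subword) $uv$ in which $u$ and $v$ are nonempty and each
has product $1$. For $\min$ this says that $uv$ consists of ones, which settles
that case. For the other operations, $u$ and $v$ must each contain a one because
$0*0=0$. Conversely, suppose $d$ has a factor $1w1$, where $w$ may be empty.
Take $(u,v)=(1w,1)$ if $x*y$ is $x$ or $\max(x,y)$, and take $(u,v)=(1,w1)$ if
$x*y=y$. This proves (a). Exchanging $0$ with $1$ and $\min$ with $\max$
proves (b).
\end{proof}

\section{The classification}
\label{class}

In Theorem~\ref{main}, the implications (b)$\Rightarrow$(a)$\Rightarrow$(d) are
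immediate. The two propositions of this section supply (c)$\Rightarrow$(b) and
(d)$\Rightarrow$(c), and so complete the proof. Note that the sets in the top,
middle, and bottom blocks of Table~\ref{tab} contain zero, one, and two peaks,
respectively, and just as many valleys.

A standard tableau of shape $(n-k,1^k)$ is specified by an arbitrary choice of
$k$ entries from $\{2,\dots,n\}$ to go below the first row, and $i$ is a descent
precisely when $i+1$ is chosen. So Theorem~\ref{ges} gives
\begin{equation}
\label{hook}
s_{n-k,1^k}=\sum_{S\sbe[n-1],\ |S|=k}F_S.
\end{equation}

\begin{prop}
\label{suff}
The expansions in Table~\ref{tab} are correct, and each listed $\Pi$ has
$Q_n(\Pi)$ Schur nonnegative for all $n$.
\end{prop}

\begin{proof}
By Theorems~\ref{ges} and~\ref{rs}, the permutations of Robinson--Schensted
shape $\la$ contribute $f^\la s_\la$ in total. They avoid $123$ exactly when
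$\la_1<3$, and they avoid $321$ exactly when $\la_1^t<3$. This gives the top
block for all $n$. It also settles $n\le2$, where $Q_n(\Pi)=Q_n(\emptyset)$. So
let $n\ge3$.

In the middle block, Lemma~\ref{key} shows that each of the four pairs $\Ga$ has
$Q_n(\Ga)=\sum_{S\sbe[n-1]}F_S$. The six triples are obtained by adding $321$
when $*$ is not $\min$, or adding $123$ when $*$ is not $\max$. By
Lemma~\ref{mono}, this restricts the sum to $|S|\le1$ or to $|S|\ge n-2$,
respectively. All three rows now follow from~\eqref{hook}.

In the bottom block, every peak and valley is forbidden, so the descent word has
no factor $01$ or $10$. This leaves $12\dots n$ and $n\dots21$, which contribute
$s_n$ and $s_{1^n}$. Forbidding $123$ removes the former, and forbidding $321$
removes the latter.
\end{proof}

\begin{prop}
\label{nec}
If $\Pi\sbe\fS_3$ contains at most one of $123$ and $321$, and $Q_3(\Pi)$ and
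$Q_4(\Pi)$ are symmetric, then $\Pi$ appears in Table~\ref{tab}.
\end{prop}

\begin{proof}
For $i\in[n-1]$, the monomial $(x_1x_2\cdots x_{n-1})x_i$ has coefficient $1$ in
$F_S$ if $i\notin S$, and coefficient $0$ otherwise. Its coefficient in
$Q_n(\Pi)$ is thus the number $a_i$ of permutations in $\fS_n(\Pi)$ with
$d_i=0$. Symmetry forces $a_1=a_2$.

Take $n=3$. The permutations with $d_1=0$ are $123$ and the peaks, while those
with $d_2=0$ are $123$ and the valleys. So $\Pi$ has equally many peaks and
valleys. There are $1+4+1=6$ ways to choose these, and three ways to add at most
one of $123$ and $321$. The table lists sixteen of the resulting eighteen sets.
The other two are $\{231,312,321\}$ and $\{123,132,213\}$, the exceptional cases
of Lemma~\ref{mono}. For $n=4$, Lemmas~\ref{key} and~\ref{mono} give
$$
\begin{array}{c|c|c}
\Pi & \text{descent words, each occurring once} & (a_1,a_2)\\
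\hline
\{231,312,321\} & 000,\ 100,\ 010,\ 001,\ 101 & (3,4)\\
\{123,132,213\} & 111,\ 011,\ 101,\ 110,\ 010 & (2,1)
\end{array}
$$
and so neither set has $Q_4(\Pi)$ symmetric.
\end{proof}

\section{Comments and open questions}

{\bf Both monotone patterns.}
The same tools cover the sets $\Pi\supseteq\{123,321\}$ left out of
Theorem~\ref{main}. Symmetry of $Q_3(\Pi)$ still forces equally many peaks and
valleys, which leaves six sets. For $\Pi=\{123,321\}$ we get the sum of
$f^\la s_\la$ over those $\la$ with $\la_1<3$ and $\la^t_1<3$. For $\Pi=\fS_3$
we get $0$ once $n\ge3$. The other four sets have the form $\Ga\cup\{123,321\}$.
If $x*y$ is $x$ or $y$, then Lemma~\ref{mono} allows at most one zero and at
most one one, so $Q_3(\Pi)=s_{2,1}$ and $Q_n(\Pi)=0$ for $n\ge4$. If $*$ is
$\min$ or $\max$, then the only descent word for $n=4$ is $101$ or $010$,
respectively, and $a_1\ne a_2$. Thus (a), (b), and (d) are equivalent for every
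$\Pi\sbe\fS_3$, and exactly twenty sets satisfy them.

\bigskip

{\bf The weak order.}
The permutations with a given descent word form an interval in the weak
order~\cite{bw}. Every such permutation satisfies
$$
\min(d_i,\dots,d_{j-1})\le e_{ij}\le\max(d_i,\dots,d_{j-1}),
$$
so the operations $\min$ and $\max$ in Lemma~\ref{key} produce the two endpoints
of this interval.

\bigskip

{\bf The top block.}
The Robinson--Schensted map is used in Theorem~\ref{main} only for the three
sets $\emptyset$, $\{123\}$, and $\{321\}$. The last two have no analogue
of~\eqref{prod}, since their avoiders are not determined by their descent words.

\begin{question}
Can the Schur expansion of $Q_n(\{321\})$ be derived, without tableau insertion,
by an argument as short as that of Lemma~\ref{key}?
\end{question}

\begin{thebibliography}{99}

\bibitem{bw}
A.~Bj\"orner and M.~L. Wachs,
Generalized quotients in Coxeter groups,
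{\em Trans. Amer. Math. Soc.} {\bf 308} (1988), 1--37.

\bibitem{bs}
J.~Bloom and B.~E. Sagan,
Revisiting pattern avoidance and quasisymmetric functions,
{\em Ann. Comb.} {\bf 24} (2020), 337--361; arXiv:1812.10738.

\bibitem{ges}
I.~M. Gessel,
Multipartite $P$-partitions and inner products of skew Schur functions,
in {\em Combinatorics and Algebra}, Contemp. Math. {\bf 34},
Amer. Math. Soc., 1984, 289--317.

\bibitem{hps}
Z.~Hamaker, B.~Pawlowski, and B.~E. Sagan,
Pattern avoidance and quasisymmetric functions,
{\em Algebr. Comb.} {\bf 3} (2020), 365--388; arXiv:1810.11372.

\bibitem{hsz}
A.~G. Henke, D.~H. Stephens, and Y.~Zhuang,
Bijections between pattern-avoiding derangements and desarrangements,
arXiv:2608.11085.

\bibitem{le}
T.~Le,
On symmetric pattern avoidance sets,
arXiv:2601.07195.

\bibitem{mar}
A.~Marmor,
Tight lower bound for pattern avoidance and symmetric functions,
arXiv:2210.11858.

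\bibitem{sch}
C.~Schensted,
Longest increasing and decreasing subsequences,
{\em Canad. J. Math.} {\bf 13} (1961), 179--191.

\bibitem{ss}
R.~Simion and F.~W. Schmidt,
Restricted permutations,
{\em European J. Combin.} {\bf 6} (1985), 383--406.

\bibitem{sta}
R.~P. Stanley,
{\em Enumerative Combinatorics, Vol.~2},
Cambridge University Press, 1999.

\bibitem{sun}
N.~Sun,
A complete enumeration of ballot permutations avoiding sets of small patterns,
arXiv:2209.06087.

\end{thebibliography}

\end{document}
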